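# A Berry–Esseen theorem for the zeros of random analytic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the local universality theorem of Nguyen and Vu. Suppose each summand of a random analytic function carries at most a fraction $\delta^2$ of the variance. For real or nondegenerate complex coefficients with $2+\varepsilon$ moments, $0<\varepsilon<1$, we obtain the optimal error $O(\delta^\varepsilon)$ for correlations of zeros. The same bound holds in total variation for counts of real zeros. For convergence alone, uniform square integrability of the coefficients suffices.

## 1. Known results and what is new

The strongest general theorem I know is that of Nguyen and Vu [NV, Theorems 2.5, 2.6], which builds on [TV, DNV]. See [AN] for a 2026 account of the field. It compares $\sum\xi_j\phi_j$ with $\sum\tilde\xi_j\phi_j$ under the following hypotheses, imposed on both functions at each base point $z$.

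- **(C1)** The coefficients are independent, with variance one and bounded central $(2+\varepsilon)$-moments, $0<\varepsilon<1$. The two sequences match to second order, except at boundedly many indices, where the means differ by $O(1)$.
- **(C2.1)** The function is analytic in $B(z,2)$, and its number $N$ of zeros in $B(z,1)$ satisfies $\mathbb E[N^{k+2};N\ge\delta_n^{-C_1}]=O(1)$.
- **(C2.2–3)** With probability $1-O(\delta_n^A)$, its modulus is at least $\exp(-\delta_n^{-c_1})$ somewhere in $B(z,1/100)$ and at most $\exp(\delta_n^{-c_1})$ on $B(z,2)$.
- **(C2.4)** On $B(z,1)$, $0<\sum_l|\phi_l|^2<\infty$ and $|\phi_j|\le C\delta_n^{\alpha}(\sum_l|\phi_l|^2)^{1/2}$.
- **(C2.5)** For real zeros, there are further bounds on $\phi_j'$ and $\phi_j''$.

Their conclusion is that $k$-point statistics with $C^{2k+4}$ test functions, supported within distance $1/100$ of the base points, differ by $O(\delta_n^{c_1})$. Here $c_1=\alpha\varepsilon/(10^5k^2)$ for complex zeros, $c_1=\alpha\varepsilon/(10^9k^4)$ for real zeros, and their choice of $A$ satisfies $A\ge2kC_1+\alpha\varepsilon/60$. After their Corollary 3.6 they ask to what extent the $(2+\varepsilon)$-moment is necessary.

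More is known for particular models with i.i.d. coefficients.

- Finite variance suffices, without a rate, for local convergence in law for trigonometric polynomials [IKM], for mean numbers of real zeros [F, FK], and for correlations of Kac polynomials near the unit circle [MY].
- For the law of the local number of real zeros of trigonometric polynomials, Coutin and Peralta [CP] obtain the rate $n^{-\theta}$, $\theta<1/24$, under four moments.
- Under much stronger moment assumptions, Edgeworth expansions give finer information on global means and variances [BCP, DNN, ANW]. We do not supersede those results.

This paper proves the following.

1. **The optimal exponent.** The exponent in [NV] improves to $\alpha\varepsilon$, independently of $k$, with no loss in the classical models. For trigonometric polynomials the error $n^{-\varepsilon/(2\cdot10^9k^4)}$ becomes $n^{-\varepsilon/2}$, and we give a matching lower bound.
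2. **No moment above the second.** Uniform square integrability suffices for universality of all correlations. Variance one alone does not.
3. **Fewer hypotheses.** Condition (C2.5) is unnecessary. Lipschitz test functions and indicators of intervals are allowed.
4. **Total variation.** Joint laws of real zero counts obey the same upper bound, with no anti-concentration hypothesis.

## 2. Statements

Let $(\xi_j)$ be a finite or infinite sequence of independent complex variables with $\mathbb E\xi_j=0$ and $\mathbb E|\xi_j|^2=1$. Let $g_j$ be independent centered Gaussians with the same covariance matrices in $\mathbb R^2$. Put
$$\lambda(s)=\sup_j\mathbb E\big[|\xi_j|^2\min(1,s|\xi_j|)\big],$$
and assume $\lambda(b)\le1/8$ for some $b\in(0,1)$. We say that **(R)** holds if each $\xi_j$ is real or has covariance matrix at least $bI$.

Write $\mathbb D_r=\{|z|\le r\}$. To allow $k$ base points, consider tuples $F=(F_a)_{a\le k}$ and $G=(G_a)_{a\le k}$, where
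$$F_a=m_a+\sum_j\xi_j\phi_{a,j},\qquad G_a=m_a+\sum_jg_j\phi_{a,j},\qquad V_a=\sum_j|\phi_{a,j}|^2 .$$
The deterministic functions $m_a,\phi_{a,j}$ are holomorphic, and $V_a$ is bounded, in a neighbourhood of $\mathbb D_8$. For some $\delta\in(0,1]$ and integer $d\ge1$, assume that
$$V_a>0,\qquad|\phi_{a,j}|\le\delta\sqrt{V_a},\qquad|m_a|^2+V_a\le e^{2d}\max_{\mathbb D_1}V_a\qquad\text{on }\mathbb D_8.\tag{H}$$
Put $\ell=\log(e^2/\delta)$. Call $F_a$ *real* if all $\xi_j$ are real and $m_a,\phi_{a,j}$ are real on $\mathbb R$.

Zeros are counted with multiplicity, and the zero function has none. For a tuple $f$, let $N(f)$ be the largest number of zeros of a component in $\mathbb D_1$.

For each $a$ choose a window $\Omega_a$. It may always be $\mathbb D_1$. If $F_a$ is real, it may instead be $\mathbb D_1\cap\{\operatorname{Im}z>0\}$ or an interval in $[-1,1]$. We consider two kinds of statistic.

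- A *correlation statistic* is $h(f)=\sum\Phi(\zeta_1,\dots,\zeta_k)$, where $\zeta_a$ runs over the zeros of $f_a$ in $\Omega_a$. Here $|\Phi|\le1$, and $\Phi$ is 1-Lipschitz for the maximum norm on $\mathbb C^k$. If $\Omega_a$ is not an interval, we require $\Phi=0$ for $|\zeta_a|\ge1$.
- A *counting event* is the indicator $h(f)$ that the vector of zero counts in $\Omega_1,\dots,\Omega_k$ lies in a given subset of $\mathbb Z^k$. Here all windows are intervals.

Define
$$\mathcal R=\sum_{i\ge0}2^{-i}(d+i)^{k+10}\Lambda_i,\qquad\Lambda_i=\begin{cases}\lambda(2^i\delta)&\text{under (R)},\\ \min(1,4^i\lambda(2^i\delta))&\text{otherwise.}\end{cases}$$

**Theorem 1.** Assume (H). There are $C=C(k,b)$ and an absolute integer $C_0$ with the following properties.

(a) For every counting event, $|\mathbb Eh(F)-\mathbb Eh(G)|\le C\mathcal R$.

(b) For every correlation statistic, $|\mathbb Eh(F)-\mathbb Eh(G)|\le C\mathcal R+\mathcal T$, where
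$$\mathcal T=\mathbb E\big[N(F)^k;\,N(F)>C_0(d+\log_2(1/\delta))\big].$$

(c) Let $B\ge1$. Suppose that for every $a$ and integer $M\ge1$, either $F_a$ has at most $(M\ell)^B$ zeros in $\mathbb D_1$ almost surely, or some set $J$ of $M$ indices satisfies
$$\max_{\mathbb D_1}\Big|\sum_{j\in J}t_j\phi_{a,j}\Big|\ge e^{-(M\ell)^B}\max_j|t_j|\,\max_{\mathbb D_1}\sqrt{V_a}\qquad(t\in\mathbb C^J).\tag{I}$$
Then $\mathcal T\le C(k,b,B)\,\delta\,(d+\ell^{2B})^k$.

If $\mathbb E|\xi_j|^{2+\varepsilon}\le\tau$, then $\lambda(s)\le\tau s^\varepsilon$. Summing the series gives
$$\mathcal R\le C(k,\varepsilon,\tau)\times\begin{cases}d^{k+10}\delta^\varepsilon&\text{under (R)},\ 0<\varepsilon<1,\\(d+\ell)^{k+11}\delta&\text{under (R)},\ \varepsilon=1,\\(d+\ell)^{k+10}\delta^{\varepsilon/(2+\varepsilon)}&\text{without (R)},\ 0<\varepsilon\le1.\end{cases}\tag{1}$$
If the $|\xi_j|^2$ merely belong to a fixed uniformly integrable family, dominated convergence gives $\mathcal R\to0$ as $\delta\to0$ with $d$ bounded.

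**Corollary 2.** Assume (C1) and (C2.1–4), with any $c_1>0$ and $A\ge2kC_1$, and let the centered coefficients satisfy (R). Then both theorems of [NV] hold for bounded Lipschitz test functions, with error
$$O\big(\delta_n^{\alpha\varepsilon-(k+10)c_1}+\delta_n^{A/(k+1)}\big).$$
Without (R), the same holds with $\varepsilon/(2+\varepsilon)$ in place of $\varepsilon$.

For the parameters of [NV] this improves their exponent in every case. When the hypotheses hold for all $A$ and $c_1$, it gives $\delta_n^{\alpha\varepsilon-o(1)}$ under (R).

In the next result, a trigonometric polynomial means
$$u_0+\sum_{j=1}^n(u_j\xi_j\cos jz+u_j'\xi_j'\sin jz),$$
with $n$ large and real weights. We assume $u_0=O(\sqrt n)$, that $|u_j|,|u_j'|\le1$ for $j\ge1$, and that $|u_j|\ge c$ on an interval of at least $cn$ indices.

| Model | Base point $z_0$ | Window radius | $s$ |
|---|---|---|---|
| Trigonometric | $\operatorname{Im}z_0=O(1/n)$ | $1/n$ | $n$ |
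| Kac, $\sum_0^n\xi_jz^j$ | $\frac12\le\lvert z_0\rvert\le1$ | $c/s$ | $(1-\lvert z_0\rvert+1/n)^{-1}$ |
| Weyl, $\sum_0^\infty\xi_jz^j/\sqrt{j!}$ | $\lvert z_0\rvert\ge1$ | $c$ | $\lvert z_0\rvert$ |
| Elliptic, $\sum_0^n\binom nj^{1/2}\xi_jz^j$ | $n^{-1/2}\le\lvert z_0\rvert\le1$ | $c/\sqrt n$ | $\sqrt n\,\lvert z_0\rvert$ |

**Corollary 3.** In these models, take $k$ base points with comparable values of $s$, and rescale the windows to radius one. The error in Theorem 1(a), (b) is

- $O(s^{-\varepsilon/2})$ under (R) and bounded $(2+\varepsilon)$-moments, $0<\varepsilon<1$;
- $O(s^{-1/2}\log^{O(1)}(2s))$ under (R) and bounded third moments;
- $o(1)$ as $s\to\infty$ under uniform square integrability.

Moreover, a Kac polynomial with real i.i.d. coefficients has on average $\frac2\pi\log n+O(1)$ real zeros as soon as $\mathbb E\xi^2\log(1+|\xi|)<\infty$.

The last assertion was proved under a $(2+\varepsilon)$-moment in [NNV].

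**Theorem 4 (sharpness).** Let $Z_n$ count the zeros in $[0,2\pi)$ of $\sqrt n+\sum_{j=1}^n(\xi_j\cos jx+\xi_j'\sin jx)$. For $0<\varepsilon\le1$ there are i.i.d. symmetric coefficients, with law depending on $n$, variance one and uniformly bounded $(2+\varepsilon)$-moments, such that
$$\mathbb EZ_n^{\rm Gauss}-\mathbb EZ_n\ge n^{1-\varepsilon/2}/20 .$$
If only variance one is required, the difference can be at least $n/20$.

By a partition of unity, some smooth local statistic then has error at least $cn^{-\varepsilon/2}$. Laws depending on $n$ are allowed in [NV], so our rate is optimal for their class.

**Method and credit.** We approximate $F$ by noisy polynomials at every accuracy $2^{-i}$. Consecutive approximations have nearly the same zeros, so Lindeberg replacement applied to the *difference* of their statistics gains a factor $2^{-i}$. Lindeberg replacement with Gaussian smoothing and a self-bounding step follows the tradition of Bergström, Bolthausen and Bentkus. The determinant estimate in §6 is the "elliptical potential" argument of Lai and Wei. Applying Koebe's theorems away from critical values goes back to Smale. Jensen's and Esseen's inequalities are also combined in [MY].

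## 3. Small balls and polynomial approximation

In §§3–6, constants $C,c$ depend only on $k,b$ (and on $B$ in part (c)). Normalize $\max_{\mathbb D_1}V_a=1$. We omit $a$ when treating one component, and choose $z_*\in\mathbb D_1$ with $V(z_*)=1$.

Since $\mathbb E[|\xi_j|^2;|\xi_j|\ge\frac12]\ge\frac34$, we have
$$\lambda(s)\ge\tfrac38\min(1,s),\qquad\mathbb E\big[|g_j|^2\min(1,s|g_j|)\big]\le C\lambda(s).\tag{2}$$
Also $\lambda(Ks)\le K\lambda(s)$ for $K\ge1$.

Let $[f]$ be the root mean square of $f$ on $|z|=8$. If $f$ has $\nu$ zeros in $\mathbb D_4$, dividing by their Blaschke factors gives Jensen's bound
$$\max_{\mathbb D_1}|f|\le2(2/3)^\nu[f].\tag{3}$$

A *hybrid* $F^*$ is obtained from $F$ by replacing some of the $\xi_j$ by $g_j$ or by $0$. By (H), $\mathbb E[F_a^*]^2\le e^{2d}$.

**Lemma 5.** For $t\ge0$, $z\in\mathbb D_8$ and $C_0$ large enough,
$$\mathbb P\big(|F_a(z)|\le t\sqrt{V_a(z)}\big)\le C(t+\delta),\qquad\mathbb P\big(N(F)>C_0(d+t)\big)\le C(2^{-t}+\delta).$$
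For $G$, both bounds hold without $\delta$. The first bound uses only the first two conditions of (H) at $z$.

*Proof.* Either the real or the imaginary part of $\sum\xi_j\phi_j(z)/\sqrt{V(z)}$ has variance at least $1/2$. Call it $Y$. Apply $|e^{ix}-1-ix+x^2/2|\le\min(x^2,|x|^3)$ to each summand. For $|u|\le b/\delta$ this gives
$$|\mathbb Ee^{iuY}|\le\exp\big(-u^2/4+u^2\lambda(b)\big)\le e^{-u^2/8}.$$
Esseen's inequality states that $\sup_y\mathbb P(|Y-y|\le t)\le Ct\int_{|u|\le1/t}|\mathbb Ee^{iuY}|\,du$. It proves the first bound for $t\ge\delta/b$, and monotonicity covers smaller $t$. For $G$, use the bounded Gaussian density instead.

The second bound follows from the first at $z_*$, from $\mathbb P([F_a]>2^te^d)\le4^{-t}$, and from (3). ∎

Set
$$\sigma_i=2^{-i},\qquad D_i=C_0(d+i),\qquad\|f\|=\max_a\max_{\mathbb D_2}|f_a|/\sqrt{V_a}.$$
A tuple holomorphic near $\mathbb D_2$ is *admissible* if $f_a$ is real on $\mathbb R$ whenever $F_a$ is real. Let $\mathcal P_i$ be the real vector space of admissible tuples of polynomials of degree less than $D_i$. Its dimension is at most $2kD_i$, and $|h|\le D_i^k$ on it.

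**Lemma 6.** If $C_0$ is large enough, each component has a linear, reality-preserving map $\Pi_i$ into polynomials of degree less than $D_i$ such that, for $f$ holomorphic near $\mathbb D_8$,
$$\|f-\Pi_if\|\le\tfrac12e^{-d}\sigma_i^2[f].$$

*Proof.* Let $K(z)=\sum\phi_j(z)\overline{\phi_j(z_*)}$. Then $K(z_*)=1$ and $|K|\le\sqrt V\le e^d$. Let $P$ be the monic polynomial whose zeros are those of $K$ in $\mathbb D_4$. By (3), $\nu=\deg P\le Cd$.

The function $K/P$ has no zeros in $\mathbb D_4$. It is bounded by $e^d$ by the maximum principle, and $|K/P|(z_*)\ge5^{-\nu}$. Harnack's inequality for $d-\log|K/P|$ therefore gives $|P|\le e^{Cd}\sqrt V$ on $\mathbb D_2$.

Let $\Pi_i$ be Hermite interpolation at the zeros of the real polynomial $\omega(z)=z^{D_i-2\nu}P(z)\overline{P(\bar z)}$. Then
$$f(z)-\Pi_if(z)=\frac1{2\pi\sqrt{-1}}\oint_{|t|=8}\frac{\omega(z)}{\omega(t)}\frac{f(t)}{t-z}\,dt .$$
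For $|z|\le2$ and $|t|=8$ we have $|\omega(z)/\omega(t)|\le4^{2\nu-D_i}|P(z)|$. Hence $\|f-\Pi_if\|\le e^{Cd}4^{-D_i}[f]$, with $C$ absolute. ∎

Apply $\Pi_i$ componentwise. Since $[\phi_{a,j}]\le\delta e^d$ and $\sum_j[\phi_{a,j}]^2\le e^{2d}$,
$$\|\phi_j-\Pi_i\phi_j\|\le\delta/2,\qquad\sum_j\|\phi_j-\Pi_i\phi_j\|^2\le k\sigma_i^4,\qquad\mathbb E\|F^*-\Pi_iF^*\|^2\le k\sigma_i^4.\tag{4}$$
The triangle inequality in $\ell^2$ also gives
$$\tfrac14V_a\le\sum_j|\Pi_i\phi_{a,j}|^2\le\tfrac94V_a\quad\text{on }\mathbb D_2.\tag{5}$$

## 4. Stability of zeros

The next lemma replaces the repulsion estimate of [NV]. Write $D=D_i$, $\sigma=\sigma_i$ and $r=10\sqrt{kD}\,\sigma$.

**Lemma 7.** There is a Borel function $\theta:\mathcal P_i\to[0,1]$ such that:

(i) $\mathbb E\theta(x+\Pi_iG)\le CD^6\sigma$ for every $x\in\mathcal P_i$.

(ii) If $\theta(p)<1$ and $f$ is admissible with $\|f-p\|\le r$, then $|h(f)-h(p)|\le D^k\theta(p)$.

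*Proof.* We construct $\theta$ for one component and then take the maximum over components.

In law, $\Pi_i(G-m)=\sum_l\gamma_lK_l$, with at most $2D$ nonzero deterministic polynomials $K_l$ and independent standard real Gaussians $\gamma_l$. By (5), $K_*=\max_l|K_l|$ is at least $\sqrt{V/(8D)}$ on $\mathbb D_2$. Put $\rho=r\sqrt{8D}$, so that $|f-p|\le\rho K_*$ there.

Let $Z$ consist of $0$, the zeros of all the $K_l$, and the endpoints of the window if it is an interval. Regard $R_l=p/K_l$ as a rational map of the sphere. Let $E_l(p)$ be the set of its finite values at its critical points and at points of $Z\cup\{\infty\}$. If $R_l$ is constant, this set is that constant. In all cases $|E_l(p)|\le CD^2$. Define the semialgebraic functions
$$s(p)=\min_l\operatorname{dist}(0,E_l(p)),\qquad\theta(p)=\min\big(1,\,1000D\rho/s(p)\big).$$

*Proof of (i).* We have $E_l(p+tK_l)=E_l(p)+t$. Condition on all Gaussians except $\gamma_l$, and sum over $l$. This gives $\mathbb P(s(x+\Pi_iG)\le t)\le CD^3t$. Therefore
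$$\mathbb E\theta(x+\Pi_iG)\le\int_0^1\min(1,CD^5\sigma/v)\,dv\le CD^6\sigma.$$

*Proof of (ii).* Now $s=s(p)>1000D\rho$. Let $z\in\mathbb D_1$ be a zero of $p$ or of $f$. Choose $l$ with $|K_l(z)|=K_*(z)$. Then $|R_l(z)|\le\rho<s$.

Thus $R_l$ is nonconstant and has no critical value in $\{|v|<s\}$. It has a univalent inverse branch $\psi$ on that disc with $\psi(R_l(z))=z$, and $\psi$ omits $Z\cup\{\infty\}$.

Put $\Delta=\operatorname{dist}(\psi(0),Z)$. Koebe's quarter theorem gives $s|\psi'(0)|\le4\Delta$. The growth theorem then gives, for $|v|\le4\rho$,
$$|\psi(v)-\psi(0)|\le\frac{|\psi'(0)||v|}{(1-|v|/s)^2}\le\frac{64\rho\Delta}s=\frac{0.064\,\theta(p)}D\,\Delta.\tag{6}$$
Since $0\in Z$, we have $\Delta\le|\psi(0)|\le1+\Delta/2$, so $\Delta\le2$. Hence the Jordan domain $U=\psi(\{|v|<4\rho\})$ contains $z$, has diameter at most $\theta(p)/2$, and has closure in $\mathbb D_2$.

All zeros of each $K_{l'}$ lie in $Z$. Factoring $K_{l'}$ and using (6) shows that $|K_{l'}|$ varies by a factor at most $1.2$ on $\overline U$. So $K_*\le2|K_l|$ there, and on $\partial U$,
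$$|p|=4\rho|K_l|\ge2\rho K_*>|f-p|.$$
By Rouché's theorem, each $f_t=p+t(f-p)$, $0\le t\le1$, has exactly one zero $\zeta(t)$ in $U$. This zero is simple, depends continuously on $t$, and avoids $Z$.

Suppose the component is real. The set of $t$ with $\zeta(t)\in\mathbb R$ is closed. It is also open, because near such a $t$ the conjugate of $\zeta(t)$ is a zero in $U$. So the path stays real or stays in one open half-plane. It cannot cross an endpoint of an interval window.

By uniqueness of the zero in $U$, two such paths that meet at the same time coincide. We have thus matched the zeros of $p$ and $f$ in $\mathbb D_1$ along fewer than $D$ paths, each of diameter at most $\theta(p)$. Interval counts are preserved. A path may leave $\mathbb D_1$, but for non-interval windows $\Phi$ vanishes outside $\mathbb D_1$. So each of the at most $D^k$ tuples of paths changes a correlation statistic by at most $\theta(p)$. ∎

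## 5. A Lindeberg lemma for functions of small mean

Let $X_j$, $j\ge1$, be independent centered vectors in a finite-dimensional Euclidean space $\mathcal E$, with covariances $\Sigma_j$ and $\sum\mathbb E|X_j|^2<\infty$. Let $\tilde X_j$ be centered Gaussians with the same covariances, and let $W$ be standard Gaussian. All these vectors are independent. Put
$$U_j=W+\sum_{l<j}\tilde X_l+\sum_{l>j}X_l,\qquad Y_j=U_j+X_j,\qquad Y_\infty=W+\sum_l\tilde X_l,$$
$$Q_j=I+\sum_{l<j}\Sigma_l,\qquad|x|_j=|Q_j^{-1/2}x|\le|x|,$$
$$L=\sum_j\mathbb E\big[\min(|X_j|_j^2,|X_j|_j^3)+\min(|\tilde X_j|_j^2,|\tilde X_j|_j^3)\big].$$

**Lemma 8.** Let $H$ be Borel with $|H|\le1$, and let $0<\beta\le1$. The constants below are absolute.

(a) Let $\mathcal B$ be a closed convex set containing $0$. Suppose $\mathbb E|H(x+U_j)|\le\beta$ for all $j$ and all $x\in\mathcal B$. Then for all $l$,
$$|\mathbb EH(Y_l)-\mathbb EH(Y_\infty)|\le C\beta\log^{3/2}(e/\beta)L+C\sum_j\big(\mathbb P(X_j\notin\mathcal B)+\mathbb P(\tilde X_j\notin\mathcal B)\big).$$

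(b) Suppose $H\ge0$, $\sup_x\mathbb EH(x+Y_\infty)\le\beta$, and $(L+\sup_j\mathbb E|X_j|)\log^{3/2}(e/\beta)\le c$. Then $\mathbb EH(x+U_j)\le2\beta$ and $\mathbb EH(x+Y_j)\le2\beta$ for all $x,j$.

*Proof.* (a) Let $\psi_j(x)=\mathbb EH(x+U_j)$. The vector $U_j$ has an independent Gaussian summand of covariance $Q_j$. Differentiating its density gives
$$\partial_v^q\psi_j(x)=|v|_j^q\,\mathbb E[H(x+U_j)\operatorname{He}_q(\gamma)],$$
where $\gamma$ is a standard normal coordinate of that summand and $\operatorname{He}_q$ is the Hermite polynomial. Splitting at $|\gamma|=3\sqrt{\log(e/\beta)}$ yields
$$|\partial_v^q\psi_j(x)|\le C\beta\log^{3/2}(e/\beta)\,|v|_j^q\qquad(x\in\mathcal B,\ q=1,2,3).\tag{7}$$

Consider the remainder $\psi_j(v)-\psi_j(0)-\partial_v\psi_j(0)-\frac12\partial_v^2\psi_j(0)$. For $v\in\mathcal B$, Taylor's formula with second- and third-order remainders bounds it by
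$$C\beta\log^{3/2}(e/\beta)\min(|v|_j^2,|v|_j^3).$$
For $v\notin\mathcal B$, the same bound plus a constant follows from $|\psi_j|\le1$ and (7) at $0$.

Now $\mathbb EH(Y_j)-\mathbb EH(Y_{j+1})=\mathbb E\psi_j(X_j)-\mathbb E\psi_j(\tilde X_j)$, and the Taylor polynomials have equal expectations. Sum over $j\ge l$. The limit is justified because $x\mapsto\mathbb EH(x+W)$ is bounded and continuous.

(b) Let $\beta^*=\max(\beta,\sup_{x,j}\psi_j(x))\le1$. Apply (a) to translates of $H$, with $\mathcal B=\mathcal E$ and $\beta^*$ in place of $\beta$. Together with (7) for $q=1$, this gives
$$\psi_j(x)\le\beta+C\beta^*\log^{3/2}(e/\beta)(L+\mathbb E|X_j|)\le\beta+\beta^*/2.$$
Hence $\beta^*\le2\beta$. The bound for $Y_j$ follows by conditioning on $X_j$. ∎

## 6. Proof of Theorem 1

We prove a version that tolerates a small perturbation.

**Proposition 9.** Assume (H). Let $w$ be a random admissible tuple, possibly dependent on $F$, with $\mathbb P(\|w\|>\delta\ell)\le\delta$. There is an $i\ge0$ with $\sigma_iD_i^k\le C\mathcal R$ and
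$$|\mathbb Eh(F+w)-\mathbb Eh(G)|\le C\mathcal R+\mathbb E\big[N(F+w)^k;\,N(F+w)>D_i\big].$$
For counting events the last term can be omitted.

*Proof.* By John's ellipsoid theorem, $\mathcal P_i$ has a Euclidean norm with
$$\|p\|/\sigma_i\le|p|\le\sqrt{2kD_i}\,\|p\|/\sigma_i.$$
Let $W_i$ be standard Gaussian for this norm, independent of everything else. The chi-square tail bound gives
$$\mathbb P\big(\|W_i\|>\sqrt{8kD_i}\,\sigma_i\big)\le e^{-D_i}\le\sigma_i.\tag{8}$$
Put $\Delta_i=\mathbb Eh(\Pi_iF+W_i)-\mathbb Eh(\Pi_iG+W_i)$. Call $i$ *good* if $D_i^4\Lambda_i\le c_*$, where $c_*=c_*(k,b)$ is small.

**Step 1: the Lindeberg sum.** Write $D=D_i$ and $\sigma=\sigma_i$. Use §5 on the orthogonal sum $\mathcal E=\mathcal P_i\oplus\mathcal P_{i+1}$, with
$$W=(W_i,W_{i+1}),\qquad v_j=(\Pi_i\phi_j,\Pi_{i+1}\phi_j),\qquad X_j=\xi_jv_j,\qquad\tilde X_j=g_jv_j.$$

Consider the real-linear map $(t_j)\mapsto\sum t_jv_j$ on square-summable sequences. Take real sequences if all $\xi_j$ are real, and complex ones otherwise. By (5) and Cauchy–Schwarz, its norm is at most $C\sqrt D/\sigma$. Its rank is at most $CD$. Let $\eta_j$ be its norm on the $j$th coordinate. The resulting Hilbert–Schmidt bound, together with (4), gives
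$$|X_j|\le\eta_j|\xi_j|,\qquad\sum_j\eta_j^2\le CD^2\sigma^{-2},\qquad\eta:=\sup_j\eta_j\le C\sqrt D\,\delta/\sigma.\tag{9}$$

Suppose $i$ is good. By (2), $\delta/\sigma\le3\Lambda_i\le3c_*D^{-4}$, so $\eta\le1$. We always have $L\le C\lambda(\eta)\sum\eta_j^2$.

Under (R) there is a better bound. Let $\kappa_j=\mathbb E|X_j|_j^2=\operatorname{tr}(Q_j^{-1}\Sigma_j)\le1$. Condition (R) gives $|X_j|_j^2\le b^{-1}\kappa_j|\xi_j|^2$, and likewise for $\tilde X_j$. Thus $L\le C\lambda(\eta)\sum\kappa_j$. Since $\det Q_{j+1}\ge(1+\kappa_j)\det Q_j$,
$$\sum_j\kappa_j\le2\log\det\Big(I+\sum_j\Sigma_j\Big)\le CD\log(CD^2\sigma^{-2})\le CD^2.$$
Finally $\lambda(\eta)\le C\sqrt D\,\lambda(\delta/\sigma)$. With or without (R), we conclude that
$$L+\eta\le CD^{5/2}\Lambda_i\le Cc_*D^{-3/2}.\tag{10}$$

**Step 2: hybrids have stable zeros.** Let $\Theta(p,q)=\theta(p+\Pi_im)$ and $\beta=\min(1,CD^6\sigma)$, so that $\log(e/\beta)\le D$. For good $i$, Lemma 7(i) and (10) allow us to apply Lemma 8(b). Hence
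$$\sup_{x,j}\mathbb E\Theta(x+U_j)\le2\beta,\qquad\mathbb E\theta(\Pi_iF+W_i)\le2\beta.\tag{11}$$

**Step 3: consecutive scales.** Let $i$ be good, and set
$$H(p,q)=\frac{h(q+\Pi_{i+1}m)-h(p+\Pi_im)}{2D_{i+1}^k},\qquad\mathcal B=\{(p,q):\|p-q\|\le\sigma\}.$$
For $x=(x_1,x_2)\in\mathcal B$, the two arguments of $h$ in $H(x+U_j)$ are
$$x_1+\Pi_iF^*+W_i\quad\text{and}\quad x_2+\Pi_{i+1}F^*+W_{i+1}$$
for a hybrid $F^*$. By (4) and (8), they are within distance $r$ except with probability $C\sigma$. Lemma 7(ii) and (11) give $\mathbb E|H(x+U_j)|\le\min(1,C\beta)$.

Next put $e_j=\|\Pi_i\phi_j-\Pi_{i+1}\phi_j\|$. By (4), $e_j\le\delta$ and $\sum e_j^2\le C\sigma^4$. Therefore
$$\sum_j\mathbb P(X_j\notin\mathcal B)=\sum_j\mathbb P(e_j|\xi_j|>\sigma)\le\sum_j\frac{e_j^2}{\sigma^2}\lambda(\delta/\sigma)\le C\sigma^2\Lambda_i.$$
The same bound holds for $\tilde X_j$ by (2). Lemma 8(a) and (10) now give
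$$|\Delta_{i+1}-\Delta_i|\le CD^k\cdot D^6\sigma\cdot D^{3/2}\cdot D^{5/2}\Lambda_i=C\sigma_iD_i^{k+10}\Lambda_i.\tag{12}$$
If $0$ is good, Lemma 8(a) with $H(p,q)=D_0^{-k}h(p+\Pi_0m)$, $\beta=1$ and $\mathcal B=\mathcal E$ also gives $|\Delta_0|\le CD_0^{k+5/2}\Lambda_0$.

**Step 4: removing the approximation.** By Lemma 5, for every $i$,
$$\mathbb E[N(G)^k;N(G)>D_i]\le C\sigma_iD_i^k.\tag{13}$$
If $0$ is not good, then $D_0^k\le C\mathcal R$, and the proposition follows trivially with $i=0$.

Otherwise let $i+1$ be the first index that is not good; it exists by (2). Summing (12) gives $|\Delta_i|\le C\mathcal R$. Since $i+1$ is not good,
$$\sigma_iD_i^{k+6}\le C\sigma_{i+1}D_{i+1}^{k+10}\Lambda_{i+1}\le C\mathcal R.$$

Since $i$ is good, $\sigma_i/\delta\ge2D_i$. Thus $\ell\le D_i+\log(\sigma_i/\delta)\le\sigma_i/\delta$, that is, $\delta\ell\le\sigma_i$. By (4) and (8), $F+w$ is within distance $r$ of $\Pi_iF+W_i$ except with probability $C\sigma_i$. Lemma 7(ii) and (11) give
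$$\mathbb E|h(F+w)-h(\Pi_iF+W_i)|\le C\sigma_iD_i^{k+6}+\mathbb E\big[N(F+w)^k;N(F+w)>D_i\big].$$
The last term is unnecessary if $|h|\le1$. The same estimate holds for $G$ with $w=0$, and (13) bounds its last term. The triangle inequality finishes the proof. ∎

*Proof of Theorem 1.* Taking $w=0$ gives (a). For (b), Lemma 5 gives
$$\mathbb E[N(F)^k;N(F)>D_i]\le\mathcal T+C\sum_{i\le l<\log_2(1/\delta)}D_{l+1}^k(2^{-l}+\delta)\le\mathcal T+C\sigma_iD_i^k.$$

For (c), first note that $\sup_y\mathbb P(|\xi_j-y|\le c)\le1-c$ for small $c=c(b)$. Otherwise $\mathbb E\xi_j=0$ and Cauchy–Schwarz give $|y|\le C\sqrt c$. Then $1=\mathbb E|\xi_j|^2\le Cc+c/b^2+\lambda(b)$, a contradiction.

Suppose $J$ satisfies (I), and condition on the coefficients outside $J$. Any two choices of $(\xi_j)_{j\in J}$ that give $\max_{\mathbb D_1}|F_a|\le\frac c2e^{-(M\ell)^B}$ differ by at most $c$ in every coordinate. So this event has probability at most $(1-c)^M$. Also $\mathbb P([F_a]>e^{d+M})\le e^{-2M}$. By (3), under either alternative in (c),
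$$\mathbb P\big(N(F)>C(d+(M\ell)^B)\big)\le Ce^{-cM}.$$
By Lemma 5, the event defining $\mathcal T$ has probability at most $C\delta$. Taking $M_0$ to be a large multiple of $\ell$, we get
$$\mathcal T\le C\delta\big(d+(M_0\ell)^B\big)^k+C\sum_{M\ge M_0}\big(d+(M\ell)^B\big)^ke^{-cM}\le C\delta(d+\ell^{2B})^k.\qquad∎$$

## 7. Consequences and sharpness

### Proof of Corollary 2

We may assume $\delta_n$ is small, since otherwise (C2.1) suffices. Rescale around the base points $z_a$ by $z\mapsto z_a+z/50$. Write the first resulting tuple as $F=m+S$, where $m=\mathbb EF$. Put $T=\delta_n^{-c_1}$ and $\delta=C\delta_n^\alpha$.

The first bound of Lemma 5 and the upper bound in (C2.2–3) give $V_a\le Ce^{2T}$ on $\mathbb D_9$. Chebyshev's inequality then gives $|m_a|\le Ce^T$. The lower bound in (C2.2–3) and Cauchy's estimate give $\max_{\mathbb D_1}(|m_a|^2+V_a)\ge ce^{-2T}$.

The mean might dominate the variance. To allow for this, take an independent standard real Gaussian $\gamma$ and put
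$$F'=F+e^{-T}\gamma m.$$
Write $\gamma$ as a normalized sum of $\lceil\delta^{-2}\rceil$ independent Gaussians. Then $F'$ has variance functions $V_a+e^{-2T}|m_a|^2$, and satisfies (H) with $d$ any sufficiently large multiple of $\lceil T\rceil$. We use the norm $\|\cdot\|$ associated with $F'$.

Let $w=e^{-T}\gamma S$. Then $F'+w=(1+e^{-T}\gamma)F$ almost surely has the same zeros as $F$. Estimates (4) and (9) at $i=0$ give $\mathbb E\|S\|^2\le Cd^2$. Hence Proposition 9 applies to $F'$ and $w$.

By (3) and (C2.2–3), $\mathbb P(N(F)>d)\le C\delta_n^A$. Splitting at $N(F)=\delta_n^{-C_1}$ and using Hölder's inequality with (C2.1),
$$\mathbb E[N(F)^k;N(F)>d]\le C\delta_n^{A-kC_1}+C\delta_n^{2A/(k+2)}\le C\delta_n^{A/(k+1)}.$$
Together with (1), this compares $F$ with the Gaussian version $G'$ of $F'$, within the asserted error. In the same way the second function is compared with its Gaussian version $\tilde G'$.

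Couple $G'$ and $\tilde G'$ by sharing $\gamma$ and all non-exceptional coefficients. Their difference $w$ is a combination of $O(1)$ functions $\phi_j$, with Gaussian coefficients of bounded mean and variance. So $\mathbb P(\|w\|>\delta\ell)\le Ce^{-c\ell^2}\le\delta$. Apply Proposition 9 to $G'$ and this $w$. After enlarging $d$ by a constant factor, Lemma 5 bounds the last term by $CT^k2^{-T}$, which is negligible. ∎

### Proof of Corollary 3

We verify (H) and the hypothesis of Theorem 1(c), with $d,B=O(1)$ and $\delta=\min(1,Cs^{-1/2})$. The three error bounds then follow from Theorem 1, (1) and the remark after (1).

*Trigonometric polynomials.* Substitute $z_0+z/n$. The basis functions are bounded on $\mathbb D_9$. We have $|\cos z|\ge|\cos\operatorname{Re}z|$, and for every real $x$ a fixed proportion of any interval of $cn$ indices in $[1,n]$ satisfies $|\cos jx|\ge c'$ [NV, Lemma 3.1]. Hence $V\asymp n$, and (H) holds.

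The Turán–Nazarov inequality [NV, Lemma 9.1] states that an exponential sum $p$ with $q$ real frequencies satisfies
$$\max_I|p|\le(C|I|/|I'|)^{q-1}\max_{I'}|p|$$
for intervals $I'\subset I$. For $M\le cn$, choose $M$ indices with $|u_j|\ge c$. Apply the inequality on the horizontal line through $z_0$, with $I$ a full period. It bounds the left side of (I) below by $c(Cn)^{-2M}\max|t_j|$, which suffices. For $M>cn$, use that a period strip contains at most $2n$ zeros.

*Power series.* Write the model as $P(z)=\sum u_j\xi_jz^j$, with $2\le n\le\infty$. Let $p_j$ be the probability distribution proportional to $u_j^2|z_0|^{2j}$. In the three cases it is truncated geometric, Poisson and binomial. Take $j_0=0$ in the first case and the integer part of the mean in the others. Standard estimates for these distributions give a constant $K\ge1$ with
$$p_j\le\frac Kse^{-|j-j_0|/(Ks)},\qquad p_{j_0}\ge\frac1{Ks}.$$
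The explicit ratios of consecutive terms give
$$p_{j+1}/p_j\ge\frac1{K(j-j_0+1)}\qquad(j_0\le j\le j_0+n/4).$$

Put $y=1+z/(100Ks)$, and let $F(z)$ be the constant multiple of $y^{-j_0}P(z_0y)$ for which $|\phi_j|^2=p_j|y|^{2(j-j_0)}$. On $\mathbb D_9$ we have $|\log|y||\le1/(10Ks)$. Hence $|\phi_j|^2\le K/s$ and $V\le C$. Convexity and $\sum p_j|j-j_0|\le Cs$ give $V\ge c$. This proves (H).

For $M\le n/4$, take $J=\{j_0,\dots,j_0+M-1\}$. Then $\sum_Jt_j\phi_j$ is a polynomial in $y$ of degree less than $M$. Its coefficients have moduli $|t_j|\sqrt{p_j}\ge|t_j|e^{-CM^2}/\sqrt s$. By Cauchy's estimates around $y=1$, they are at most $(Cs)^M\max_{\mathbb D_1}|\sum_Jt_j\phi_j|$. This proves (I). For $M>n/4$, use the degree bound.

*Real zeros of Kac polynomials.* Partition $\frac12\le|x|\le1$ into interval windows, with $O(1)$ windows for each dyadic size $s\asymp2^l$. The terms $\mathcal T$ are summable in $l$. The terms $\mathcal R$ sum to at most
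$$C\sum_{i\ge0}2^{-i}(1+i)^{11}\sum_{l\ge0}\lambda(C2^{i-l/2})\le C+C\int_0^1\lambda(t)\frac{dt}t\le C+C\,\mathbb E\xi^2\log(1+|\xi|).$$

For $M\le n$, except with probability $e^{-cM}$, one of the first $M$ coefficients has modulus at least $c$. Then $\max_{\mathbb D_{1/2}}|P|\ge c2^{-M}$. Also $\mathbb E\max_{\mathbb D_{3/4}}|P|\le4$. Jensen's bound therefore gives an exponential tail for the number of zeros in $\mathbb D_{1/2}$, so its mean is $O(1)$.

Reversing the coefficients handles $|x|>1$. Thus the mean number of real zeros is within $O(1)$ of the Gaussian value, which is $\frac2\pi\log n+O(1)$ [EK]. ∎

### Proof of Theorem 4

For $0<v\le1/2$, let $\xi=\sqrt{1-v}\,\gamma+\chi$. Here $\gamma$ is standard Gaussian. The independent variable $\chi$ takes each of the values $\pm10\sqrt n$ with probability $v/(200n)$, and is otherwise zero. Then $\xi$ is symmetric with variance one.

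By Rice's formula, centered Gaussian coefficients of variance $t$ give
$$\mathbb EZ_n=\mu_ne^{-1/(2t)},\qquad\mu_n=2\Big(\frac1n\sum_{j\le n}j^2\Big)^{1/2}\ge n.$$
The probability that any of the $2n$ copies of $\chi$ is nonzero is at most $v/50$, and $Z_n\le2n$ always. Hence
$$\mathbb EZ_n^{\rm Gauss}-\mathbb EZ_n\ge\mu_n\big(e^{-1/2}-e^{-1/(2(1-v))}\big)-\frac{nv}{25}\ge\frac{nv}{4\sqrt e}-\frac{nv}{25}\ge\frac{nv}{10}.$$
For $v=\frac12n^{-\varepsilon/2}$ we have $\mathbb E|\chi|^{2+\varepsilon}=(10\sqrt n)^\varepsilon v\le5$, which proves the first assertion. Taking $v=1/2$ proves the second. ∎

## References

- [AN] A. Aguirre, H. H. Nguyen, *Central limit theorem for real zeros of random Weyl polynomials with general coefficients*, arXiv:2609.06754.
- [ANW] A. Aguirre, H. H. Nguyen, J. Wang, *Real roots of random Weyl polynomials with general coefficients: expectation and variance*, arXiv:2511.07735.
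- [BCP] V. Bally, L. Caramellino, G. Poly, *Non universality for the variance of the number of real roots of random trigonometric polynomials*, arXiv:1711.03316.
- [CP] L. Coutin, L. Peralta, *Rates of convergence for the number of zeros of random trigonometric polynomials*, arXiv:2101.12386.
- [DNN] Y. Do, H. H. Nguyen, O. Nguyen, *Random trigonometric polynomials: universality and non-universality of the variance for the number of real roots*, arXiv:1912.11901.
- [DNV] Y. Do, O. Nguyen, V. Vu, *Roots of random polynomials with coefficients of polynomial growth*, Ann. Probab. 46 (2018).
- [EK] A. Edelman, E. Kostlan, *How many zeros of a random polynomial are real?*, Bull. Amer. Math. Soc. 32 (1995).
- [F] H. Flasche, *Expected number of real roots of random trigonometric polynomials*, Stochastic Process. Appl. 127 (2017).
- [FK] H. Flasche, Z. Kabluchko, *Real zeroes of random analytic functions associated with geometries of constant curvature*, J. Theoret. Probab. 33 (2020).
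- [IKM] A. Iksanov, Z. Kabluchko, A. Marynych, *Local universality for real roots of random trigonometric polynomials*, Electron. J. Probab. 21 (2016).
- [MY] M. Michelen, O. Yakir, *A simple proof of local universality for roots of Kac polynomials*, arXiv:2511.21455.
- [NNV] H. Nguyen, O. Nguyen, V. Vu, *On the number of real roots of random polynomials*, Commun. Contemp. Math. 18 (2016).
- [NV] O. Nguyen, V. Vu, *Roots of random functions: a framework for local universality*, Amer. J. Math. 144 (2022); arXiv:1711.03615.
- [TV] T. Tao, V. Vu, *Local universality of zeroes of random polynomials*, Int. Math. Res. Not. (2015); arXiv:1307.4357.
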